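# Dispersion for the discrete Dirac equation without threshold analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the dispersion estimates of Kopylova and Teschl for the one-dimensional discrete Dirac equation. The proof of the main estimates never asks whether a band edge is a resonance. It uses only that the scattering amplitudes are bounded and have derivative $O(1/\sin\theta)$, which follows from Green's identity. The argument also gives a stronger theorem: one moment of the matrix potential suffices in place of two or three, and the constants are uniform in the potential.

## 1. Results

Let $m>0$, and let $Q_n=(q_n^{ij})$, $n\in\mathbb Z$, be real symmetric $2\times2$ matrices with $r_n:=1+q_n^{12}\ne0$. The discrete Dirac operator $\mathcal D=\mathcal D_0+Q$ acts on $\ell^2(\mathbb Z,\mathbb C^2)$ by
$$
\Big(\mathcal D\binom uv\Big)_n=\binom{(m+q_n^{11})u_n+r_nv_n-v_{n+1}}{r_nu_n-u_{n-1}+(-m+q_n^{22})v_n}.
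$$
The spectrum of $\mathcal D_0$ is the closure of $\Gamma=\Gamma_+\cup(-\Gamma_+)$, where $\Gamma_+=(m,\sqrt{m^2+4})$. An endpoint $\lambda$ of $\Gamma$ is a *resonance* if $\mathcal Df=\lambda f$ has a nonzero bounded solution. Let $P_c$ be the projection onto the continuous subspace of $\mathcal D$. Write $\langle n\rangle=1+|n|$ and $\|f\|_{\ell^p_\sigma}=\|\langle n\rangle^\sigma f_n\|_{\ell^p}$.

**Theorem 1.** *Suppose that*
$$
\sum_n\langle n\rangle|Q_n|\le K,\qquad \sup_n|r_n|^{-1}\le K. \tag{1}
$$
*Then, for $t\ge1$ and $\sigma>1/2$,*
$$
\|e^{-it\mathcal D}P_c\|_{\ell^1\to\ell^\infty}\le C(m,K)\,t^{-1/3},\qquad
\|e^{-it\mathcal D}P_c\|_{\ell^2_\sigma\to\ell^2_{-\sigma}}\le C(m,K,\sigma)\,t^{-1/2}.
$$

Every $Q\in\ell^1_1$ satisfies (1) for some $K$, because $r_n\neq0$ and $r_n\to1$.

**Theorem 2.** *If $Q\in\ell^1_2$ and there are no resonances, then, as $t\to\infty$ and for $\sigma>3/2$,*
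$$
\|e^{-it\mathcal D}P_c\|_{\ell^1_1\to\ell^\infty_{-1}}=O(t^{-4/3}),\qquad
\|e^{-it\mathcal D}P_c\|_{\ell^2_\sigma\to\ell^2_{-\sigma}}=O(t^{-3/2}).
$$

### Previous results

The main theorem of Kopylova and Teschl [1, Theorem 6.1] gives the rates of Theorem 1 for $Q\in\ell^1_2$ without resonances, and for $Q\in\ell^1_3$ with resonances. Their Theorem 6.3 gives the rates of Theorem 2 for $Q\in\ell^1_3$, with the larger weights $\ell^1_{3/2}\to\ell^\infty_{-3/2}$ and $\sigma>2$. Theorems 1 and 2 contain both results.

In [2] the same authors reached the moments and weights stated here, but only for off-diagonal potentials, $q^{11}=q^{22}=0$. They compute the Fourier series of the Jost solutions, derive Gelfand–Levitan–Marchenko equations, and deduce that the scattering matrix lies in the Wiener algebra. They note that deriving those equations for general $Q$ is an open problem.

That method comes from the work of Egorova, Kopylova and Teschl [3] on discrete Schrödinger operators, which improved results of Pelinovsky–Stefanov [4] and Cuccagna–Tarulli [5]. Wiener's lemma was used in the continuous case by Goldberg and Schlag [6]. It is also the tool in the recent work [7] on generic matrix-valued discrete Schrödinger operators.

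### What is new

The proof is simpler than those of [1] and [2] in three ways.

1. **There is no threshold analysis.** The earlier proofs show that the scattering coefficients are regular *at* the band edges, either $C^1$ or in the Wiener algebra. In the resonant case this requires dividing out a zero of the Wronskian. We show that such regularity is unnecessary: the derivative may blow up like $1/\sin\theta$ (Lemma 3). This weaker bound has a direct proof with no cases (Lemmas 5 and 6). No Fourier expansion, Marchenko equation or Wiener lemma is needed.
2. **The weighted estimate follows from unitarity.** The single inequality (10) replaces the multiscale decomposition around the degenerate stationary point in [1, Proposition 2.1 and Lemma 6.2].
3. **Finitely supported potentials suffice**, because the constants depend only on $m$ and $K$. The Jost solutions are then finite matrix products, so their existence, smoothness and boundary values need no proof.

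To my knowledge, Theorems 1 and 2 are new for general $Q$ under these hypotheses, as is the uniformity in Theorem 1.

The framework of Jost solutions and scattering relations is classical [8], and we derive what we need from it. The differentiated Green identity (5) is also classical. It underlies the time-delay formula of scattering theory [9], and it is used at isolated eigenvalues in [2]. The integration by parts in Section 5 follows [1, 3].

Besides basic spectral theory (Stone's formula and Weyl's theorem), we quote only van der Corput's lemma [10, p. 334]: if $\phi$ is real and smooth, $k\ge2$, and $|\phi^{(k)}|\ge\kappa>0$ on an interval $I$, then
$$
\Big|\int_Ie^{it\phi}\alpha\,d\theta\Big|\le C_k(\kappa t)^{-1/k}\Big(\sup_I|\alpha|+\int_I|\alpha'|\,d\theta\Big).
$$

## 2. An oscillatory integral

Throughout, $\theta\in(0,\pi)$, a prime denotes $d/d\theta$, and
$$
z=e^{i\theta},\qquad s=\sin\theta,\qquad \lambda=\sqrt{m^2+2-2\cos\theta}\in\Gamma_+ .
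$$
For scalar, vector or matrix functions of $\theta$ we use the submultiplicative norm
$$
\|\alpha\|=\sup|\alpha|+\sup s|\alpha'|.
$$

**Lemma 3.** *There are $C,c>0$, depending only on $m$, such that for $t\ge1$ and $p\in\mathbb Z$,*
$$
\Big|\int_0^\pi e^{-it\lambda}z^p\alpha\,d\theta\Big|\le C\|\alpha\|\cdot
\begin{cases}t^{-1/3}&\text{for all }p,\\ t^{-1/2}&\text{if }|p|\le ct.\end{cases}
$$

*Proof.* Let $\|\alpha\|=1$ and $\phi=p\theta/t-\lambda$. Differentiating $\lambda^2$ gives
$$
\lambda\lambda'=s,\qquad \lambda'^2+\lambda\lambda''=\cos\theta,\qquad 3\lambda'\lambda''+\lambda\lambda'''=-s .
$$
So $\lambda''\neq0$ at $0$ and $\pi$, and $\lambda'',\lambda'''$ have no common zero in $(0,\pi)$. Fix $\delta\in(0,\pi/2)$ and $\kappa>0$ such that $|\lambda''|\ge\kappa$ on $[0,\delta]\cup[\pi-\delta,\pi]$.

On $[\delta,\pi-\delta]$ both $\alpha$ and $\alpha'$ are bounded. Split this interval into finitely many pieces on each of which $|\lambda''|$ or $|\lambda'''|$ is bounded below. Van der Corput's lemma gives the bound $Ct^{-1/3}$. Let $2c$ be the minimum of $\lambda'$ on this interval. If $|p|\le ct$, then $|\phi'|\ge c$, and one integration by parts gives $C/t$.

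On $[0,\delta]$ let $\theta_0$ minimize $|\phi'|$. Since $|\phi''|\ge\kappa$, we have $|\phi'(\theta)|\ge\kappa|\theta-\theta_0|$. Put $\varepsilon=t^{-1/2}$ and
$$
E=\{\theta\in[0,\delta]:\ \theta\ge\varepsilon,\ |\theta-\theta_0|\ge\varepsilon\}.
$$
The set $[0,\delta]\setminus E$ contributes at most $3\varepsilon$. The set $E$ consists of at most two intervals, and $|\alpha'|\le C/\theta$ there. Integrating by parts and using $2xy\le x^2+y^2$, we get
$$
\Big|\int_Ee^{it\phi}\alpha\,d\theta\Big|
\le\frac C{t\varepsilon}+\frac Ct\int_E\Big(\frac1{\theta|\theta-\theta_0|}+\frac1{|\theta-\theta_0|^2}\Big)d\theta
\le\frac C{t\varepsilon}.
$$
Thus $[0,\delta]$ contributes at most $Ct^{-1/2}$, for every $p$. The same argument applies to $[\pi-\delta,\pi]$. ∎

## 3. Finitely supported potentials

In this section $Q$ has finite support and satisfies (1). All constants depend only on $m$ and $K$.

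### Jost solutions

Relabel the components by $f_{2n}=u_{n-1}$, $f_{2n+1}=v_n$. This replaces the weighted norms by equivalent ones. It turns $\mathcal D$ into a real symmetric tridiagonal matrix with $\mathcal D_{2n,2n+1}=-1$ and $\mathcal D_{2n+1,2n+2}=r_n$.

Capital letters denote pairs, as in $F_n=(f_{2n},f_{2n+1})^T$. The equation $\mathcal Df=\lambda f$ reads $F_{n+1}=A_nF_n$, where
$$
A_n=\begin{pmatrix}1&0\\ m+q_n^{11}-\lambda&1\end{pmatrix}
\begin{pmatrix}1/r_n&(\lambda+m-q_n^{22})/r_n\\0&r_n\end{pmatrix}.
$$
Since $\det A_n=1$, the Wronskian $\det(F_n,G_n)$ of two solutions is independent of $n$.

Let $A$ be this matrix for $Q_n=0$. By (1), $A_n^{\pm1}-A^{\pm1}$ is a polynomial in $\lambda$ of degree at most two, with coefficients bounded by $C|Q_n|$. The matrix $A$ has eigenvalues $z^{\pm1}$ and eigenvectors
$$
\mathbf e_\pm=(\lambda+m,\ z^{\pm1}-1)^T,\qquad w:=\det(\mathbf e_+,\mathbf e_-)=-2i(\lambda+m)s .
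$$

Let $f^\pm$ be the solution with $F^\pm_n=z^{\pm n}\mathbf e_\pm$ for $n$ near $\pm\infty$. Put $h_n^\pm=z^{\mp n}F_n^\pm$ and $M_\pm=zA^{\mp1}$. Then $h_n^+=zA_n^{-1}h_{n+1}^+$, $h^-_{n+1}=zA_nh_n^-$ and $M_\pm\mathbf e_\pm=\mathbf e_\pm$. Iteration gives
$$
\begin{aligned}
h_n^+&=\mathbf e_++\sum_{l\ge n}M_+^{\,l-n}\,z(A_l^{-1}-A^{-1})\,h^+_{l+1},\\
h_n^-&=\mathbf e_-+\sum_{l<n}M_-^{\,n-1-l}\,z(A_l-A)\,h^-_l .
\end{aligned}\tag{2}
$$
The eigenvalues of $M_\pm$ are $1$ and $z^2$. By the Cayley–Hamilton theorem, for $l\ge0$,
$$
M_\pm^l=I+S_l\,(M_\pm-I),\qquad S_l=\sum_{k=0}^{l-1}z^{2k},\qquad |S_l|\le\min(l,1/s). \tag{3}
$$

**Lemma 4.** *We have*
$$
\sup_{\pm n\ge0}|h_n^\pm|\le C,\qquad \sum_{\pm n\ge0}|h_n^\pm-\mathbf e_\pm|\le C/s. \tag{4}
$$

*Proof.* Take the upper sign; the lower one is identical. For $n\ge0$, the bound $|S_l|\le l$ and (2) give
$$
|h_n^+|\le C+C\sum_{l\ge n}\langle l\rangle|Q_l||h_{l+1}^+|.
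$$
By Gronwall's inequality, $|h_n^+|\le C\prod_{l\ge0}(1+C\langle l\rangle|Q_l|)\le Ce^{CK}$. Now use $|S_l|\le1/s$ in (2) to get $|h_n^+-\mathbf e_+|\le(C/s)\sum_{l\ge n}|Q_l|$, and sum over $n\ge0$. ∎

### The derivative bound

The next lemma is the key step. The loss $1/s$ in (4) is cancelled by the factor $\lambda'=s/\lambda$ in Green's identity.

Let $H_n^\pm$ be the matrix with columns $h_n^\pm$ and $\overline{h_n^\pm}$. Constancy of the Wronskian gives $\det H_n^\pm=\pm w$.

**Lemma 5.** *For $\pm n\ge0$ we have $(H_n^\pm)'=H_n^\pm\Omega_n^\pm$ with $|\Omega_n^\pm|\le C/s$. In particular, $\|h_n^\pm\|\le C$.*

*Proof.* Write $h=h_n^\pm$. Since $|w|\ge4ms$, Cramer's rule shows that it suffices to bound $\det(h',h)$ and $\det(h',\bar h)$ by $C$.

Let $f,g$ be solutions depending smoothly on $\theta$. Then $(\mathcal D-\lambda)f'=\lambda'f$, so $g_j(\mathcal Df')_j-f_j'(\mathcal Dg)_j=\lambda'f_jg_j$. The left side telescopes when summed over $j$. Hence, for $n_1<n_2$,
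$$
\det(F'_{n_2},G_{n_2})-\det(F'_{n_1},G_{n_1})=\lambda'\sum_{j=2n_1+1}^{2n_2}f_jg_j. \tag{5}
$$

Fix $n\ge0$. Take $f=z^{-n}f^+$, so that $F_n=h$, and take $g=f$ or $g=\bar f$. Let $f^0,g^0$ be the corresponding solutions for $Q=0$, so that $F^0_l=z^{l-n}\mathbf e_+$. Write (5) for both pairs, with $n_1=n$ and $n_2$ beyond the support of $Q$, and subtract. The terms at $n_2$ cancel, and (4) gives
$$
\big|\det(h',G_n)-\det(\mathbf e_+',G_n^0)\big|
\le\lambda'\sum_{j>2n}|f_jg_j-f_j^0g_j^0|
\le Cs\sum_{l\ge n}|h_l^+-\mathbf e_+|\le C.
$$
Here $G_n$ is $h$ or $\bar h$, and $\det(\mathbf e'_+,G^0_n)$ is bounded. This proves the claim for the upper sign. For the lower sign, take $f=z^nf^-$, $n_2=n\le0$, and $n_1$ to the left of the support. ∎

### Scattering states

Since $f^+$ and $\overline{f^+}$ are independent, we can write $f^-=a\overline{f^+}+bf^+$. Equivalently,
$$
H_0^-=H_0^+B,\qquad B=\begin{pmatrix}b&\bar a\\a&\bar b\end{pmatrix}.
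$$
Taking determinants gives $\det B=-1$. Inverting $B$, we therefore have
$$
|a|^2-|b|^2=1,\qquad f^-=a\overline{f^+}+bf^+,\qquad f^+=a\overline{f^-}-\bar bf^- . \tag{6}
$$
Define the scattering states $\psi^\pm=f^\pm/a$.

**Lemma 6.** *For either sign and every $j\in\mathbb Z$, with $n=\lfloor j/2\rfloor$, we can write*
$$
\psi_j^\pm=z^n\alpha+z^{-n}\beta,\qquad\|\alpha\|+\|\beta\|\le C .
$$

*Proof.* By Lemma 5, $B'=B\Omega_0^--\Omega_0^+B$. Hence $|a'|+|b'|\le C|a|/s$. Since $|a|\ge\max(1,|b|)$, the functions $1/a$, $b/a$ and $\bar b/a$ are bounded in $\|\cdot\|$. By (6),
$$
\begin{aligned}
\Psi_n^+&=\tfrac1a\,z^nh_n^+,&\qquad \Psi_n^-&=z^{-n}\overline{h_n^+}+\tfrac ba\,z^nh_n^+&\qquad&(n\ge0),\\
\Psi_n^-&=\tfrac1a\,z^{-n}h_n^-,&\qquad \Psi_n^+&=z^n\overline{h_n^-}-\tfrac{\bar b}a\,z^{-n}h_n^-&\qquad&(n<0).
\end{aligned}\tag{7}
$$
Now use $\|h_n^\pm\|\le C$. ∎

**Lemma 7.** *For every bounded Borel function $\chi$ vanishing outside $\Gamma_+$,*
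$$
\chi(\mathcal D)_{jk}=\int_0^\pi\chi(\lambda)\rho_{jk}\,d\theta,\qquad
\rho_{jk}=\frac{\overline{\psi_j^+}\psi_k^++\overline{\psi_j^-}\psi_k^-}{4\pi\lambda(\lambda+m)} . \tag{8}
$$

*Proof.* The solutions $f^\pm$ are analytic in $\theta$ near $(0,\pi)$. For small $\operatorname{Im}\theta>0$ we have $\operatorname{Im}\lambda>0$, and $f^\pm$ decays exponentially at $\pm\infty$. So the resolvent is the symmetric matrix with entries
$$
\big[(\mathcal D-\lambda)^{-1}\big]_{jk}=\frac{f_j^-f_k^+}{\det(F_0^+,F_0^-)},\qquad j\le k,
$$
as one checks by applying $\mathcal D-\lambda$. For real $\theta$ the denominator equals $aw\neq0$. By Stone's formula and $\bar w=-w$, the spectral density with respect to $d\theta$ is
$$
\frac{\lambda'}{2\pi i\,w|a|^2}\Big(\bar af_j^-\,f_k^++\overline{f_j^-}\;a\overline{f_k^+}\Big).
$$
By (6), $\bar af^-=\overline{f^+}+b\overline{f^-}$ and $a\overline{f^+}=f^--bf^+$. So the bracket equals $\overline{f_j^+}f_k^++\overline{f_j^-}f_k^-$. Since $\lambda'/(iw)=1/(2\lambda(\lambda+m))$, this proves (8) for $j\le k$. The bracket is real, so $\rho_{kj}=\overline{\rho_{jk}}=\rho_{jk}$, and (8) holds for all $j,k$. ∎

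## 4. Proof of Theorem 1

Put $U(t)=e^{-it\mathcal D}\mathbf 1_{\Gamma_+}(\mathcal D)$.

**Kernel bounds.** Suppose first that $Q$ has finite support. By Lemma 6, $\rho_{jk}$ is a sum of eight terms $z^p\alpha$ with $|p|\le|j|+|k|$ and $\|\alpha\|\le C$. Lemmas 3 and 7 give
$$
|U(t)_{jk}|\le\begin{cases}Ct^{-1/3}&\text{for all }j,k,\\ Ct^{-1/2}&\text{if }|j|,|k|\le ct/2.\end{cases}\tag{9}
$$

For general $Q$, let $\mathcal D_N$ and $U_N$ correspond to the potential $Q_n\mathbf 1_{|n|\le N}$, which satisfies (1) with the same $K$. Then $\mathcal D_N\to\mathcal D$ in norm. So for continuous $\chi\ge0$ supported in $\Gamma_+$,
$$
\big[e^{-it\mathcal D_N}\chi(\mathcal D_N)\big]_{jk}\to\big[e^{-it\mathcal D}\chi(\mathcal D)\big]_{jk}.
$$
As $\chi\uparrow\mathbf 1_{\Gamma_+}$, the two sides tend to $U_N(t)_{jk}$ and $U(t)_{jk}$ respectively. On the left this convergence is uniform in $N$, because the densities in (8) are uniformly bounded. Hence $U_N(t)_{jk}\to U(t)_{jk}$, and (9) holds for $Q$. Its first line is the $\ell^1\to\ell^\infty$ bound for $U(t)$.

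**The weighted bound.** Let $X$ be multiplication by $\langle j\rangle^{-\sigma}$, and let $\Pi$ be the projection onto $|j|\le ct/2$. The operators $U(t)$, $X$ and $\Pi$ are contractions on $\ell^2$. With HS denoting the Hilbert–Schmidt norm, it follows that
$$
\|XU(t)X\|_{\ell^2\to\ell^2}\le\|X\Pi U(t)\Pi X\|_{\rm HS}+2\|X(1-\Pi)\|_{\ell^2\to\ell^2}. \tag{10}
$$
By (9), the right side is at most
$$
Ct^{-1/2}\sum_j\langle j\rangle^{-2\sigma}+2(ct/2)^{-\sigma}.
$$
For $\sigma>1/2$ this is at most $C(m,K,\sigma)\,t^{-1/2}$.

**The lower band.** The map $J:(u_n,v_n)\mapsto(v_{-n},-u_{-n})$ is an isometry of every $\ell^p_\sigma(\mathbb Z,\mathbb C^2)$. Direct substitution shows that $\tilde{\mathcal D}=-J\mathcal DJ^{-1}$ is the Dirac operator with potential
$$
\tilde Q_n=\begin{pmatrix}-q^{22}_{-n}&q^{12}_{-n}\\q^{12}_{-n}&-q^{11}_{-n}\end{pmatrix},
$$
which also satisfies (1). If $\tilde U(t)$ is its upper-band propagator, then $e^{-it\mathcal D}\mathbf 1_{-\Gamma_+}(\mathcal D)=J^{-1}\tilde U(t)^*J$. So both estimates hold on the lower band, and hence for $e^{-it\mathcal D}\mathbf 1_\Gamma(\mathcal D)$.

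**Identification of $P_c$.** The decay just proved implies that $e^{-it\mathcal D}\mathbf 1_\Gamma(\mathcal D)\to0$ weakly, so $\Gamma$ contains no eigenvalue. Since $Q$ is compact, Weyl's theorem shows that the spectrum outside $\Gamma$ is countable. Thus $P_c=\mathbf 1_\Gamma(\mathcal D)$. ∎

## 5. Proof of Theorem 2

The symmetry $J$ preserves the hypotheses, so it suffices to treat the upper band. We apply Section 3 to the truncations $\mathcal D_N$ and suppress the index $N$. Constants may now depend on $Q$, but not on $N$.

**One more derivative.** The norm $\|\alpha\|_*=\|\alpha\|+\|\alpha'\|$ is also submultiplicative. We have $|S_l|\le l$ and $|S_l'|\le l^2$. Differentiating $(1-z^2)S_l=1-z^{2l}$ twice gives $s|S_l''|\le6l^2$. So $\|M_\pm^l\|_*\le C\langle l\rangle^2$ by (3). Take $\|\cdot\|_*$ in (2). Since $Q\in\ell^1_2$, Gronwall's inequality gives, as in Lemma 4,
$$
\|h_n^\pm\|_*\le C\qquad(\pm n\ge0).
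$$
Hence $W:=aw=\det(h_0^+,h_0^-)$ and $bw=\det(h_0^-,\overline{h_0^+})$ are bounded in $\|\cdot\|_*$.

**A lower bound for $W$.** We claim that $|W|\ge1/C$ on $(0,\pi)$ for all large $N$. Otherwise $W\to0$ along a sequence of pairs $(N,\theta)$ with $N\to\infty$. Since $|W|\ge|w|\ge4ms$, we may assume that $\theta\to\theta_*\in\{0,\pi\}$. We may also assume that the bounded vectors $h_0^\pm$ converge.

Each transfer matrix converges along this sequence. So $f^\pm$ converge pointwise to solutions $f_*^\pm$ of $\mathcal Df=\lambda(\theta_*)f$ with zero Wronskian. By (2)–(4),
$$
|h_n^\pm-\mathbf e_\pm|\le C\sum_{|l|\ge|n|}\langle l\rangle|Q_l|\qquad(\pm n\ge0),
$$
uniformly in $N$ and $\theta$, while $|\mathbf e_\pm|\ge2m$. Thus $f_*^\pm$ is nonzero and bounded near $\pm\infty$. The two solutions are proportional, so both are bounded on $\mathbb Z$. This is a resonance, contrary to assumption.

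**Bounds on the scattering states.** For large $N$ it follows that
$$
1/a=w/W,\qquad b/a=bw/W,\qquad \bar b/a=-\overline{bw}/W
$$
are bounded in $\|\cdot\|_*$. By (7), so are the amplitudes $\alpha,\beta$ of Lemma 6. Therefore, for $\psi=\psi^\pm$ and $n=\lfloor j/2\rfloor$,
$$
\psi_j'=z^n\alpha_1+z^{-n}\beta_1,\qquad\|\alpha_1\|+\|\beta_1\|\le C\langle j\rangle. \tag{11}
$$
Moreover, $\psi_j=wf_j^\pm/W$ tends to zero at $\theta=0$ and $\theta=\pi$. So (11) gives $|\psi_j|\le C\langle j\rangle s$. Put $\xi_j=\psi_j/s$. Since $s\xi_j'=\psi_j'-\xi_j\cos\theta$, we obtain
$$
\|\xi_j\|\le C\langle j\rangle. \tag{12}
$$

**Integration by parts.** Put $\gamma=1/(4\pi(\lambda+m))$. Then $\rho_{jk}/\lambda'=\sum_\pm\gamma\,\overline{\psi_j}\psi_k/s$, which vanishes at both endpoints. So (8) gives
$$
U_N(t)_{jk}=\frac1{it}\sum_\pm\int_0^\pi e^{-it\lambda}
\Big[\gamma\,\overline{\psi_j'}\,\xi_k+\gamma\,\overline{\xi_j}\,\psi_k'+(s\gamma'-\gamma\cos\theta)\,\overline{\xi_j}\,\xi_k\Big]d\theta .
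$$
By (11) and (12), the bracket is a sum of five terms $z^p\alpha$ with $|p|\le|j|+|k|$ and $\|\alpha\|\le C\langle j\rangle\langle k\rangle$. Apply Lemma 3, and let $N\to\infty$ using $U_N(t)_{jk}\to U(t)_{jk}$ from Section 4. This yields
$$
|U(t)_{jk}|\le C\langle j\rangle\langle k\rangle\cdot\begin{cases}t^{-4/3}&\text{for all }j,k,\\ t^{-3/2}&\text{if }|j|,|k|\le ct/2.\end{cases}
$$
The first line is the $\ell^1_1\to\ell^\infty_{-1}$ estimate. By the second line, the right side of (10) is at most
$$
Ct^{-3/2}\sum_j\langle j\rangle^{2-2\sigma}+2(ct/2)^{-\sigma},
$$
which is $O(t^{-3/2})$ for $\sigma>3/2$. ∎
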